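\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}[lem]{Problem}
\newtheorem{prop}[lem]{Proposition}

\def\G{\Gamma} \def\D{\Delta} \def\K{{\bf K}} \def\F{{\mathbb F}}
\def\lg{\langle} \def\rg{\rangle} \def\f{\noindent}
\def\Aut{{\rm Aut}} \def\A{{\rm A}} \def\Sy{{\rm S}}
\def\GL{{\rm GL}} \def\SL{{\rm SL}} \def\PSL{{\rm PSL}} \def\PSU{{\rm PSU}}
\def\Sp{{\rm Sp}} \def\Or{{\rm O}} \def\VO{{\rm VO}} \def\AGL{{\rm AGL}}
\def\GaL{{\rm \Gamma L}} \def\AGaL{{\rm A\Gamma L}} \def\PGaL{{\rm P\Gamma L}}
\def\demo{\f{\bf Proof.}\hskip10pt}
\def\fin{\hfill$\Box$\medskip}

\begin{document}

\title[Locally connected $3$-CSH graphs]{Finite locally connected $3$-connected-set-homogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
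\thanks{2020 Mathematics Subject Classification: 05C25, 05E18, 05E30, 20B25.}

\begin{abstract}
A finite graph is $3$-connected-set-homogeneous if any two isomorphic connected induced subgraphs with at most three vertices are equivalent under its automorphism group. It is $3$-connected-homogeneous if every isomorphism between two such subgraphs is induced by an automorphism. Li and Zhou asked for a classification of the locally connected graphs with the second property, and Zhou asked for the graphs of girth $3$ which have the first property but not the second.

We prove that, with finitely many exceptions, the two properties coincide for connected, locally connected graphs, and we list the graphs which have them. All the graphs in the list are distance-transitive. Those of diameter at least $4$ are Johnson graphs $J(2n,n)$, halved cubes, their folded quotients, and the graphs of square matrices and of alternating forms over the field of two elements.
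\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to classify the locally connected $3$-connected-set-homogeneous graphs, up to finitely many exceptions. To the same extent, this solves a problem of Li and Zhou~\cite{LZ}, and the locally connected case of a problem of Zhou~\cite{Z21,Z22}. We start with some notation and the history of these problems.

All graphs are finite and simple. For a vertex $u$ of a graph $\G$, let $\G_i(u)$ be the set of vertices at distance $i$ from $u$, and put $\G(u)=\G_1(u)$. The subgraph induced on $\G(u)$ is the {\em local graph} at $u$, and $\G$ is {\em locally connected} if all its local graphs are connected. If $X$ is a permutation group and $C$ is a set of points, then $X_C$ is the setwise stabilizer of $C$, and $X_C^C$ is the group which it induces on $C$.

A graph $\G$ is {\em $s$-connected-set-homogeneous} ({\em $s$-CSH}) if any two isomorphic connected induced subgraphs of order at most $s$ are equivalent under $\Aut(\G)$. It is {\em $s$-connected-homogeneous} ({\em $s$-CH}) if each isomorphism between two such subgraphs extends to an automorphism. Gardiner~\cite{Ga} found the graphs which are $s$-CH for all $s$. Devillers, Fawcett, Praeger and Zhou~\cite{DFPZ} proved that a connected, locally connected $4$-CH graph is complete, complete multipartite, the Schl\"afli graph or the McLaughlin graph. Their proof starts from the short list of $3$-homogeneous graphs due to Cameron and Macpherson~\cite{CM}. For $s=3$, any rank $3$ graph is a candidate for the local graph, and the diameter is unbounded. Li and Zhou posed the following problem.

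\begin{prob}{\rm\cite{LZ}}\label{p1}
Classify the connected, locally connected $3$-CH graphs in which a vertex stabilizer induces a primitive group of rank $3$ on the neighbourhood.
\end{prob}

The graphs which are $2$-CSH but not $2$-CH are the half-arc-transitive graphs. Zhou asked about the next case.

\begin{prob}{\rm\cite[Problem~B]{Z21}}\label{p2}
Determine the graphs of girth $3$ which are $3$-CSH but not $3$-CH.
\end{prob}

Problem~\ref{p2} was solved in \cite{Z22} for locally $2\K_n$ graphs, and infinitely many such graphs were found. Earlier work related to Problem~\ref{p1} treats one family of local graphs at a time. Buekenhout and Hubaut~\cite{BH} studied locally polar graphs, Hall and Shult~\cite{HS} locally cotriangular graphs, Blokhuis and Brouwer~\cite{BB} locally grid graphs, and Munemasa, Pasechnik and Shpectorov~\cite{MPS} locally Grassmann graphs. Bamberg, Devillers, Fawcett and Praeger~\cite{BDFP} solved Problem~\ref{p1} for locally triangular graphs, and proposed the locally Grassmann case as an open problem.

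To state our result, we name some known graphs; see \cite{BCN,BvM}. We write $\K_{n[b]}$ for the complete multipartite graph with $n$ parts of size $b$, $\K_n\square\K_n$ for the {\em grid}, $J(n,j)$ for the Johnson graph, $T(n)=J(n,2)$ for the triangular graph, and $J_q(n,2)$ for the Grassmann graph on the $2$-subspaces of $\F_q^n$. A {\em polar graph} is the orthogonality graph on the singular points of a nondegenerate symplectic, unitary or quadratic space. The graph $\VO^\pm_{2d}(q)$ has as vertices the vectors of a quadratic space, adjacent if their difference is singular. The graph $H_q(d,n)$ has as vertices the $d\times n$ matrices over $\F_q$, adjacent if their difference has rank $1$. The graph ${\rm Alt}(n,2)$ has as vertices the alternating $n\times n$ matrices over $\F_2$, adjacent if their difference has rank $2$.

We also need two covers of complete graphs. The {\em Taylor double} $D(\Lambda)$ consists of two copies $\Lambda,\Lambda'$ of a graph, a vertex joined to all of $\Lambda$, a vertex joined to all of $\Lambda'$, and the edges $\{x,y'\}$ for distinct non-adjacent $x,y\in\Lambda$. Next, let $R$ be a subgroup of index $e$ in $\F_q^*$ with $-1\in R$. The {\em Mathon graph} $M(q,e)$ has vertices $Rx$, where $0\neq x\in\F_q^2$, and $Rx$ is adjacent to $Ry$ if $\det(x,y)\in R$.

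Our main theorem is the following.

\begin{theorem}\label{main}
There is a finite set $\mathcal E$ of graphs such that, for a connected, locally connected graph $\G\notin\mathcal E$, the following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $\G$ is $3$-connected-set-homogeneous.
\item[{\rm(b)}] $\G$ is $3$-connected-homogeneous.
\item[{\rm(c)}] $\G$ is one of the following graphs:
\begin{enumerate}
\item[{\rm(1)}] $\K_{n[b]}$, where $n\geq3$ and $b\geq1$;
\item[{\rm(2)}] the complement of $\K_n\square\K_n$ or of $T(n)$;
\item[{\rm(3)}] the complement of the polar graph of type $\Or^\pm_{2d}(q)$, where $d\geq3$;
\item[{\rm(4)}] $\VO^\pm_{2d}(2)$ or its complement;
\item[{\rm(5)}] the orthogonality graph on the nonsingular points of a space of type $\Or^\pm_{2d}(2)$ or ${\rm U}_n(2)$, or on the points $\lg x\rg$ with $Q(x)=1$, where $Q$ is a nondegenerate quadratic form over $\F_3$;
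\item[{\rm(6)}] $D(\Lambda)$, where $\Lambda$ or its complement is the polar graph of type $\Sp_{2d}(2)$ or $\Or^\pm_{2d}(2)$;
\item[{\rm(7)}] $M(q,e)$, where $e$ is a prime and the characteristic of $\F_q$ is a primitive root modulo $e$;
\item[{\rm(8)}] $J(2n,n)$ or the folded Johnson graph obtained from it;
\item[{\rm(9)}] the halved $n$-cube, or the halved folded $n$-cube with $n$ even;
\item[{\rm(10)}] $H_2(d,d)$ or ${\rm Alt}(n,2)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\f{\bf Remark on Theorem~\ref{main}.}\ The proof uses the classification of finite simple groups. It does not determine $\mathcal E$ or give an explicit bound for its members. Exceptions do exist, for example the McLaughlin graph and the two graphs obtained from the Golay codes in \cite[Theorem~1.1]{BDFP}. We do not know whether some exception is $3$-CSH but not $3$-CH.\medskip

In particular, Problem~\ref{p2} is essentially a problem about locally disconnected graphs.

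\begin{cor}\label{cor}
Each of the following holds with finitely many exceptions.
\begin{enumerate}
\item[{\rm(1)}] A connected $3$-CSH graph of girth $3$ which is not $3$-CH is locally $j\K_n$ for some $j,n\geq2$.
\item[{\rm(2)}] A connected, locally connected $3$-CSH graph is distance-transitive. If its diameter is at least $4$, then it is one of the graphs {\rm(8)--(10)}.
\end{enumerate}
\end{cor}

Almost all of the proof concerns graphs of large valency. The next proposition shows that this is enough. It follows quickly from known diameter bounds. For finiteness results in a more general setting, including graphs whose local graphs have rank $3$, see Weetman~\cite{We} and Chen~\cite{Ch}.

\begin{prop}\label{finite}
There are only finitely many connected, locally connected $3$-CSH graphs of any given valency.
\end{prop}

For large valency, we show in Section~\ref{sec:local} that the local graph is dense, or has small eigenvalues, or belongs to one of three families. The main tool is to find a clique on which a multiply transitive group acts; for polar spaces this idea goes back to \cite{BH}. In Section~\ref{sec:global} we recover $\G$ in each of these cases. The examples are checked in Section~\ref{sec:ex}.

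\section{Preliminaries}\label{sec:pre}

A strongly regular graph is {\em primitive} if it and its complement are connected. The first three parts of the next lemma are standard \cite[Chapter~1]{BvM}, the estimate for $r$ being a consequence of the absolute bound. The last part is due to Neumaier~\cite{Ne}.

\begin{lem}\label{srg}
Let $\D$ be a primitive strongly regular graph with parameters $(v,k,\lambda,\mu)$ and eigenvalues $k>r>-m$, and put $\ell=v-k-1$.
\begin{enumerate}
\item[{\rm(1)}] We have $k=rm+\mu$, $\mu\ell=k(r+1)(m-1)$, $\mu v=(k-r)(k+m)$ and $r=O(v^{3/4})$.
\item[{\rm(2)}] A clique has at most $1+k/m$ vertices. An induced $\mu$-regular subgraph has at least $v(\mu-r)/(k-r)$ vertices.
\item[{\rm(3)}] If no edge joins $X$ to $Y$, then $|X||Y|\leq(v/k)^2(r+m)^2$.
\item[{\rm(4)}] If $m$ is bounded and $v\to\infty$, then $\D$ is eventually a Latin square graph or a Steiner graph. Each edge then lies in a unique largest clique, whose size tends to infinity.
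\end{enumerate}
\end{lem}

Until the end of Section~\ref{sec:global}, $\G$ is a connected, locally connected $3$-CSH graph which is neither complete nor complete multipartite, and $G=\Aut(\G)$. The local graph at $x$ is denoted by $\D_x$. We fix a vertex $u$ and put $\D=\D_u$ and $L=G_u^{\G(u)}$. Let $\Sigma\leq\Sy_3$ be the group induced on a triangle of $\G$ by its stabilizer.

\begin{lem}\label{basic}
The graph $\G$ is arc-transitive, and $\D$ is a primitive strongly regular graph. With the notation of Lemma~\ref{srg}, the following hold.
\begin{enumerate}
\item[{\rm(1)}] The group $L$ is transitive on the non-edges of $\D$. The non-neighbours of a vertex of $\D$ form one suborbit, or two paired suborbits, of length $b$ say.
\item[{\rm(2)}] The neighbours of a vertex of $\D$ form $6/|\Sigma|$ suborbits of equal length $a$. Hence $L$ has rank at most $9$. If $3$ divides $|\Sigma|$, then $L$ is edge-transitive on $\D$.
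\item[{\rm(3)}] If all orbitals of $L$ are self-paired, then $L$ has rank $3$.
\item[{\rm(4)}] The common neighbours of two vertices at distance $2$ in $\G$ induce a $\mu$-regular graph, whose order $c$ is constant.
\item[{\rm(5)}] If $L$ is a primitive affine group, or $\D$ is a grid or $J_2(n,2)$, then $G_u\cong L$.
\end{enumerate}
\end{lem}

\demo For arc-transitivity see \cite[Lemma~2.2]{Z22}. As $G$ is transitive on triangles and on induced paths with three vertices, $\D$ is strongly regular, and (1) and (4) hold. If the complement of $\D$ were disconnected, then $\D$ would be complete or complete multipartite, and so would $\G$ by \cite[Lemma~7]{Ga}. The orbits of $L$ on the arcs of $\D$ correspond to the orbits of $G$ on ordered triangles, and this gives (2). In (3), the group $\Sigma$ contains all three transpositions, so the assertion follows from (1) and (2).

In each case of (5), only the identity of $L$ fixes a vertex of $\D$ and all its neighbours. So an element of $G_u$ which is trivial on $\G(u)$ is trivial on $\G(x)$ for each $x\in\G(u)$. By connectedness it is the identity. \fin

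The next lemma is read off from the list of $2$-transitive groups \cite[Tables~7.3 and~7.4]{Ca}, together with \cite{Ka}.

\begin{lem}\label{2tr}
Let $X$ be a permutation group of sufficiently large degree $n$, and consider the following possibilities:
\begin{enumerate}
\item[{\rm(i)}] $X\geq\A_n$, or $X=\AGL_d(2)$ with $n=2^d$;
\item[{\rm(ii)}] $\PSL_2(q)\leq X\leq\PGaL_2(q)$ with $n=q+1$;
\item[{\rm(iii)}] $X=\Sp_{2d}(2)$ with $n=2^{d-1}(2^d\pm1)$, or $X=2^{2d}\rtimes\Sp_{2d}(2)$ with $n=2^{2d}$;
\item[{\rm(iv)}] $X\leq\AGaL_1(n)$ with $n-1$ a prime.
\end{enumerate}
If $X$ is $3$-homogeneous, then {\rm(i)} or {\rm(ii)} holds. If $X$ is $2$-transitive with a primitive point stabilizer, then one of {\rm(i)--(iv)} holds. If $X$ is $2$-transitive, and a point stabilizer has an elementary abelian normal subgroup regular on the other points, then {\rm(ii)} or {\rm(iv)} holds.
\end{lem}

We also need the infinite families of rank $3$ groups \cite{Ba,KL,Li,LS}. Their graphs and parameters are given in \cite[Chapter~11]{BvM}.

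\begin{lem}\label{rank3}
A primitive rank $3$ group $X$ of sufficiently large degree $v$ lies in one of the following classes. Here $\Lambda$ is one of its two orbital graphs.
\begin{enumerate}
\item[{\rm(R1)}] $X\leq\Sy_n\wr\Sy_2$ and $\Lambda=\K_n\square\K_n$.
\item[{\rm(R2)}] The socle is $\A_n$ and $\Lambda=T(n)$.
\item[{\rm(R3)}] The socle is $\PSL_n(q)$ with $n\geq5$, and $\Lambda=J_q(n,2)$.
\item[{\rm(R4)}] The socle is a classical group and $\Lambda$ is its polar graph.
\item[{\rm(R5)}] The socle is $\PSU_5(q)$, ${\rm P\Omega}^+_{10}(q)$ or $E_6(q)$, and $\Lambda$ is the collinearity graph of the dual polar space, of the half-spin geometry or of $E_{6,1}(q)$, respectively.
\item[{\rm(R6)}] The socle is $\PSU_n(2)$, $\Omega^\pm_{2d}(2)$ or ${\rm P\Omega}^\epsilon_n(3)$, acting on an orbit of nonsingular points.
\item[{\rm(R7)}] The socle is $\Sp_{2d}(4)$ or $\Sp_{2d}(8)$, acting on the quadratic forms of one type which polarize to the symplectic form.
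\item[{\rm(R8)}] $X\leq\AGaL_1(v)$.
\item[{\rm(R9)}] $\Lambda=H_q(2,n)$ with $n\geq2$, and the socle is the translation group.
\item[{\rm(R10)}] $X$ is affine, and the last term of the derived series of $X_0$ is a quasisimple group $\Omega^\pm_{2d}(q)$, ${\rm SU}_d(q)$ with $d\geq3$, ${\rm Spin}_7(q)$, $\SL_5(q)$, ${\rm Spin}^+_{10}(q)$ or ${\rm Sz}(q)$, taken modulo its kernel on a module of order $q^{2d}$, $q^{2d}$, $q^8$, $q^{10}$, $q^{16}$ or $q^4$, respectively. The neighbours of $0$ in $\Lambda$ are the highest weight vectors and their conjugates. In the first two cases $\Lambda=\VO^\pm_{2d}(q)$.
\end{enumerate}
In {\rm(R6)} and {\rm(R7)}, and in {\rm(R4)} and {\rm(R10)} with $q$ bounded, both orbital graphs satisfy $v/k=O(1)$ and $r+m=O(\sqrt v)$. In all other cases except {\rm(R8)}, the valency of $\Lambda$ is $o(v)$.
\end{lem}

In (R3)--(R5), $\Lambda$ is the collinearity graph of a geometry with at least three points on each line. The line through two adjacent points is the intersection of the maximal cliques containing them.

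A primitive group of bounded rank has orbital graphs of bounded diameter. So the following is a special case of \cite[Theorems~1.1 and~1.2]{LMT}.

\begin{lem}\label{lmt}
Let $X$ run through a sequence of primitive groups of bounded rank.
\begin{enumerate}
\item[{\rm(1)}] Suppose that the socle is $\A_n$ or a simple classical group of dimension $n$, where $n\to\infty$. Then, for some bounded $j$, the group $X$ acts on $j$-subsets; or on an orbit of $j$-subspaces which are totally singular, nondegenerate, or nonsingular points; or, for socle $\PSL_n(q)$, on $j$-subspaces or on incident or complementary pairs of subspaces of dimensions $j$ and $n-j$; or, for socle $\Sp_n(q)$ with $q$ even, on the quadratic forms of one type.
\item[{\rm(2)}] Suppose that $X=V\rtimes X_0$, where $X_0$ is a primitive linear group, and that the least $d$ with $X_0\leq\GaL_d(q)$ and $|V|=q^d$ tends to infinity. Then $X_0$ contains a quasisimple classical group, of dimension tending to infinity, for which $V$ is a direct sum of boundedly many natural modules.
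\end{enumerate}
\end{lem}

For standard facts on groups of Lie type we refer to \cite{GLS}.

\section{Proof of Proposition~\ref{finite}}

It suffices to bound the diameter of $\G$ in terms of its valency $v$. If $\lambda<\mu$, then the diameter is at most $k+1$ by a theorem of Weetman~\cite{We}. So let $\lambda\geq\mu$. Then $\D$ is not a conference graph, and $m\geq2$ is an integer.

By \cite[Theorem~4.3]{CHLZ}, the Bakry--\'Emery curvature of the amply regular graph $\G$ is
\[\kappa=2+\frac k2+\min\Big\{0,\ \frac{v(c-2)-2r(k-r)}{c}\Big\}.\]
If $\kappa>0$, then the diameter is at most $2v/\kappa$ by \cite{LMP}. For a given $v$ there are only finitely many possible values of $\kappa$. Hence it is enough to show that
\begin{equation}\label{curv}
2r^2(m-1)+2r\mu=2r(k-r)<v(c-2)+c(k+4)/2.
\end{equation}
Put $\gamma=(c-2)/\mu$. Since $c\geq\mu+1$, Lemma~\ref{srg}(1) gives $ck/2>r\mu$ and
\[v(c-2)\geq\gamma kr(m-1)=\gamma m\cdot r^2(m-1)+\gamma(m-1)\cdot r\mu.\]
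Thus (\ref{curv}) holds if $\gamma m\geq2$. We may therefore assume that $c=\mu+1$ and $m(\mu-1)<2\mu$. The graphs in Lemma~\ref{basic}(4) are now cliques, so $\D$ has no induced quadrangle. Moreover, $\mu=1$, or $m=2$, or $(m,\mu)=(3,2)$.

By Seidel's classification \cite[Theorem~3.12.4]{BCN}, the only primitive strongly regular graph with $m=2$ and no induced quadrangle is the Petersen graph, and this has $\lambda<\mu$. Let $(m,\mu)=(3,2)$, so that $k=3r+2$ and $\lambda=r-1$. As $\D$ contains an induced $\K_{2,1,1}$, we have $k\geq\lambda(\lambda+3)/2$ by \cite[Theorem~1.2.3]{BCN}. Hence $r\leq6$, and (\ref{curv}) follows from $v>(3r+2)(r+1)$.

Finally, let $\lambda\geq\mu=1$. We show that this case does not occur. Each edge of $\D$ lies in a unique maximal clique, which we call a line. Each line has at least three vertices, and each vertex is on at least two lines.

We claim that each $1\neq g\in L$ moves some vertex to a non-neighbour. Suppose not. Take $x$ with $x^g\neq x$, and a neighbour $y$ of $x$ off the line $xx^g$. Then $y^g$ is adjacent to $x^g$ and $y$ is not, so $y^g\neq y$. Thus $y^g$ is a common neighbour of $y$ and $x^g$, that is, $y^g=x$. This is absurd, as there are at least two choices for $y$.

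Suppose that $|L|$ is odd, and take an abelian minimal normal subgroup. Its orbits are blocks containing non-edges, so it is transitive by Lemma~\ref{basic}(1). Hence $\D$ is a Cayley graph of an abelian group. Choose non-adjacent neighbours $x,y$ of $0$ with $y\neq-x$. They have the common neighbours $0$ and $x+y$, a contradiction.

So $L$ contains an involution, and by the claim it reverses a non-edge. Hence $L$ is transitive on ordered non-edges, and, as $\mu=1$, also on arcs. Thus $L$ has rank $3$. However, every rank $3$ graph with $\mu=1$ has $\lambda=0$; see the list in \cite[Chapter~11]{BvM}. \fin

\section{The local graphs}\label{sec:local}

In this section and the next, $\G$ runs through a sequence of graphs with $v\to\infty$, and asymptotic notation refers to this sequence. We pass to subsequences without comment. In particular, each parameter either is bounded or tends to infinity. The goal of this section is the following result.

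\begin{prop}\label{local}
One of the following holds:
\begin{enumerate}
\item[{\rm(I)}] $\ell\leq2v/5$;
\item[{\rm(II)}] $k\geq v^{1-o(1)}$ and $r+m\leq v^{1/2+o(1)}$;
\item[{\rm(III)}] $\D=\K_n\square\K_n$; or $\D=T(n)$ and $L$ has rank $3$; or $\D=J_2(n,2)$ and $L=\GL_n(2)$.
\end{enumerate}
\end{prop}

We begin with a reduction to two types of primitive groups.

\begin{lem}\label{prim}
The group $L$ is primitive. If neither {\rm(I)} nor {\rm(III)} holds, then $L$ is almost simple, or $L$ is affine and $L_0$ is a primitive linear group.
\end{lem}

\demo Suppose that $m$ is bounded. By Lemma~\ref{srg}(4), each triangle of $\G$ lies in a unique largest clique $C$, and $|C|\to\infty$. As $G$ is transitive on triangles, $G_C^C$ is $3$-homogeneous. By Lemma~\ref{2tr}, $3$ divides $|\Sigma|$. Therefore
\begin{equation}\label{edge}
\text{if $m$ is bounded, then $L$ is edge-transitive on $\D$.}
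\end{equation}

Suppose that $L$ has a nontrivial block. The complement of $\D$ is connected and $L$-edge-transitive, so the block is a clique. It has at least $1+k/6$ vertices, whence $m\leq6$ by Lemma~\ref{srg}(2). By (\ref{edge}) every edge lies in a block, contrary to the connectedness of $\D$. So $L$ is primitive.

Suppose that $L\leq\Sy_n\wr\Sy_j$ in product action, where $j\geq2$. Then $j\leq8$, and for each $1\leq i\leq j$ there is a suborbit at Hamming distance $i$ whose length has order of magnitude $n^i$. There are only two lengths $a$ and $b$, so $j=2$ and exactly one of them is $O(n)$. If $b=O(n)$, then (I) holds. Otherwise $k=O(n)$ and the pairs at Hamming distance $1$ are edges. Then $\D$ has cliques of size $n$, so $m$ is bounded, and $\D$ is the grid by (\ref{edge}).

A group of diagonal type with socle $T^j$ has rank at least $j/2$, and at least half the number of $\Aut(T)$-classes in $T$. So its rank tends to infinity with its degree. The lemma now follows from the O'Nan--Scott theorem. \fin

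\begin{lem}\label{as}
If $L$ is almost simple, then {\rm(I)} holds or $L$ has rank $3$.
\end{lem}

\demo Let $T$ be the socle of $L$. We distinguish two cases.

\medskip\f{\bf Case~1.}\ $T$ is alternating, or classical of dimension $n\to\infty$.

We go through Lemma~\ref{lmt}(1). All orbitals are self-paired for $\A_n$ on subsets and for $\PSL_n(q)$ on subspaces. The same holds for an orbit of points in a space with a form. Indeed, two such points are interchanged by an isometry of their span, and for large $n$ this is induced by $T$, by Witt's theorem. Two quadratic forms of the same type are interchanged by a symplectic transvection. In all these cases $L$ has rank $3$ by Lemma~\ref{basic}(3).

Let $q$ be the order of the underlying field. Suppose that $L$ acts on $j$-subspaces of a space with a form, where $j\geq2$, and let $W$ be a vertex. There are $q^{jn+O(1)}$ vertices perpendicular to $W$, and $q^{jn+O(1)}$ which are not. So there are two suborbits of length $q^{jn+O(1)}$ which are not paired with each other. One of them consists of neighbours, whence $a=q^{jn+O(1)}$. The vertices meeting $W$ in a hyperplane form a nonempty union of suborbits of size at most $q^{n+O(1)}$. Therefore $b\leq q^{n+O(1)}$, and (I) holds.

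The argument for pairs $\{W_1,W_2\}$ with $\dim W_1=j$ is the same. There are $q^{2jn+O(1)}$ pairs $\{W_1',W_2'\}$ with $W_1\leq W_2'$ and $W_1'\leq W_2$, and $q^{2jn+O(1)}$ without this property. Only $q^{jn+O(1)}$ have $W_1'=W_1$.

\medskip\f{\bf Case~2.}\ $T$ is of Lie type and of bounded rank over $\F_q$, where $q=p^f\to\infty$.

Let $M$ be a point stabilizer in $T$. We first show that $M$ is parabolic. The method is that of Seitz~\cite{Se}; we give the details because $|L:T|$ need not be bounded. Choose a Sylow $p$-subgroup $P$ of $T$ such that $P\cap M$ is a Sylow $p$-subgroup of $M$. Put $B=N_T(P)$, and let $W$ be the Weyl group.

The character $1_M^T$ has at most $9|L:T|=O(f)$ irreducible constituents, counted with multiplicity. An irreducible character occurs in $1_P^T$ at most $|W|$ times. Hence $P$ has $O(f)$ orbits on $\D$. So each overgroup $R$ of $P$ has $O(f)$ double cosets with respect to $M\cap R$ and $P$. In particular, the image $H$ of $M\cap B$ in $B/P$ has index $O(f)$.

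Let $R_1,\dots,R_t$ be the minimal parabolic subgroups properly containing $B$. Let $\overline R_i$ be the rank one group induced by $R_i$ on the cosets of $B$, and let $P_i$ be the image of $P$ in it. Each $P_i/\Phi(P_i)$ is the additive group of a field, and $B/P$ induces a subgroup of bounded index in the product of the multiplicative groups of these fields. For large $q$, the groups $P_i/\Phi(P_i)$ are therefore pairwise non-isomorphic irreducible $\F_pH$-modules. Their direct sum is $P/\Phi(P)$.

The image $M_i$ of $M\cap R_i$ in $\overline R_i$ has index $O(f|P_i|)$. By the lists of maximal subgroups of $\PSL_2$, $\PSU_3$, ${}^2B_2$ and ${}^2G_2$, it contains the socle of $\overline R_i$ or has index $O(f)$ in a Borel subgroup. In both cases it contains a Sylow $p$-subgroup of $\overline R_i$; in the second case this follows from irreducibility on the Frattini quotient, as above. So $P\cap M$ maps onto every $P_i$. Its image in $P/\Phi(P)$ is $H$-invariant, and is therefore the whole group. Thus $P\leq M$. By Tits' lemma, the Borel--Tits theorem and the primitivity of $L$, the subgroup $M$ is parabolic.

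Let $J$ be the corresponding set of simple reflections. The suborbits of $T$ correspond to the minimal representatives $w$ of the double cosets $W_JwW_J$. The length of such a suborbit has $p$-part $q_w=|BwB|/|B|$. Each suborbit of $L$ is a union of at most six of these, of equal length. Since $L$ is primitive, the simple reflections outside $J$ give a single suborbit $\Theta$ of $L$. Any other representative $w\neq1$ has a reduced expression beginning with such a reflection $s$, and $q_w/q_s\to\infty$. So no other suborbit has length $|\Theta|$.

The double coset of the longest element of $W$ gives a suborbit $\Theta'$ of length $(1-o(1))v$, and no other suborbit has this length. Its minimal representative is longer than all the others, so $\Theta'\neq\Theta$ because $L$ is not $2$-transitive. As there are only two lengths $a$ and $b$, the rank of $L$ is $3$. \fin

The following lemma is our tool for affine groups.

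\begin{lem}\label{clique}
Let $L=V\rtimes L_0$ be affine in characteristic $p$. Let $S$ be a characteristic subgroup of $L_0$ which is a central product of quasisimple groups of Lie type in characteristic $p$. Let $P$ be a Sylow $p$-subgroup of $S$, and put $U=C_V(P)$. Suppose that $U$ is a clique of $\D$ and $|U|\to\infty$. Then $3$ divides $|\Sigma|$, and
\[|N_S(P)^U|\leq2|Z(S)|\log_2|U|.\]
\end{lem}

\demo By Lemma~\ref{basic}(5) we may identify $G_u$ with $L$, and $G_{u0}$ with $L_0$. Let $V_x$ be the socle of $G_x$. For an arc $(x,y)=(u,0)^g$ put $S_{xy}=S^g$. Since $S$ is characteristic in $G_{u0}$, this is well defined and $S_{xy}=S_{yx}$.

Put $C=U\cup\{u\}$ and let $x\in U$. Translation by $x$ centralizes $P$, so $P$ is a Sylow subgroup of $S_{ux}=S_{xu}$. Hence $P$ fixes exactly $|U|$ vertices of $\D_x$, and $C_{V_x}(P)$ is regular on them. As $C$ is a clique, these are the vertices of $C-\{x\}$. Therefore $N=N_G(P)\cap G_C$ is $2$-transitive on $C$, and $N_u$ has the regular normal subgroup $U$.

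By Sylow's theorem, two vectors of $U$ in one $L_0$-orbit lie in one $N_{L_0}(P)$-orbit. So a two-point stabilizer in $N^C$ has order at least $(|U|-1)/8$. This rules out Lemma~\ref{2tr}(iv), and hence
\[\PSL_2(|U|)\leq N^C\leq\PGaL_2(|U|).\]
In particular, $3$ divides $|\Sigma|$.

Regard $C$ as a projective line, with $u$ at infinity and origin $0$. The normal subgroup $C_N(P)$ of $N$ acts nontrivially on $C$. So it contains an element $\tau$ inducing $z\mapsto-1/z$. This element reverses the arc $(u,0)$, and so normalizes $S$. Suppose that $h\in N_S(P)$ induces $z\mapsto\alpha z$. Then $[h,\tau]$ induces $z\mapsto\alpha^{-2}z$, and it lies in $C_S(P)=Z(S)Z(P)$. As $P$ is trivial on $C$, there are at most $2|Z(S)|$ possibilities for $\alpha$. These multiplications form a subgroup of index at most $\log_2|U|$ in $N_S(P)^U$. \fin

\begin{lem}\label{aff}
Let $L=V\rtimes L_0$ be affine. If $L_0\leq\GaL_1(v)$, then {\rm(II)} holds. If $L_0$ is any other primitive linear group, then {\rm(I)} holds or $\lg L,-1\rg$ has rank $3$.
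\end{lem}

\demo Let $L_0\leq\GaL_1(v)$. Then $L_0\cap\F_v^*$ has index $e\leq8\log_2v$ in $\F_v^*$, and the neighbours of $0$ form a union of its cosets. So $k\geq(v-1)/e$. Each eigenvalue other than $k$ is a sum of at most $e$ Gauss periods, and each period has absolute value at most $\sqrt v$. This gives (II).

Now let $L_0$ be primitive, and write $L_0\leq\GaL_d(q)$ with $d\geq2$ minimal. If the characteristic $p$ is $2$, then all orbitals are self-paired. The same holds if $d\to\infty$, by Lemma~\ref{lmt}(2), because a quasisimple classical group of large dimension contains an element acting as $-1$ on any given subspace of bounded dimension. In these cases $L$ has rank $3$. So let $p$ be odd and $d$ be bounded.

Put $H=L_0\cap\GL_d(q)$. By primitivity and the choice of $d$, every characteristic abelian subgroup of $H$ consists of scalars. So the Fitting subgroup of $H$ has bounded order modulo scalars. There are boundedly many components of $H$, and each has bounded order or is of Lie type in characteristic $p$. If all had bounded order, then $|L_0|=O(q\log q)$, whereas $|L_0|\geq(q^d-1)/8$. Hence the product $S$ of the components of unbounded order is a nontrivial characteristic subgroup of $L_0$. Define $P$ and $U$ as in Lemma~\ref{clique}.

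As an $\F_pS$-module, $V$ is a sum of $j$ copies of an irreducible module $V_1$. Put $F={\rm End}_S(V_1)$ and $t=\dim_FV_1$. Then $2\leq t\leq d$, so $|F|\to\infty$. The space $C_{V_1}(P)$ is a point of the projective space $\Pi$ of $V_1$ over $F$. Let $Y$ be its $S$-orbit. Note that $|U|=|F|^j$.

If $U$ is a clique, then $L$ is edge-transitive on $\D$ by Lemma~\ref{clique}, and so $\lg L,-1\rg$ has rank $3$. Suppose that $U$ is not a clique. By Lemma~\ref{basic}(1), every non-neighbour of $0$ then lies in a conjugate of $U$. Hence
\[\ell\leq|Y||F|^j,\qquad v=|F|^{tj}.\]
If $j\geq2$, then $\ell\leq2|F|^{t+j-1}=o(v)$, and (I) holds. Let $j=1$. By the Bruhat decomposition, $P$ has an orbit $Y_1$ on $Y$ of length $(1-o(1))|Y|$. If $|Y_1|\leq|F|^{t-1}/p$, then $\ell\leq(1/3+o(1))v$, and again (I) holds.

Otherwise $|Y_1|\geq|F|^{t-1}$. A $P$-invariant hyperplane of $\Pi$ is too small to contain $Y_1$, so $Y_1$ is its complement. Then the $S$-invariant set $\Pi-Y$ lies in a hyperplane, and so it is empty. Thus $SF^*$ is transitive on $V-\{0\}$. By Hering's theorem \cite[Table~7.3]{Ca}, it has a normal special linear or symplectic subgroup which is transitive on $V-\{0\}$. This subgroup lies in $S$, so $L$ is $2$-transitive, a contradiction. \fin

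\f{\bf Proof of Proposition~\ref{local}.}\ Suppose that none of (I)--(III) holds. By Lemmas~\ref{prim}, \ref{as} and~\ref{aff}, either $L$ is almost simple of rank $3$, or $L$ is affine and $\lg L,-1\rg$ has rank $3$. Apply Lemma~\ref{rank3} to this rank $3$ group. As (I)--(III) fail, we have $\D=\Lambda$, and one of the following four cases occurs.

\medskip\f{\bf Case~1.}\ (R3), (R4) or (R5), with $q\to\infty$.

Let $C$ be the intersection of the maximal cliques of $\G$ containing a triangle $\{u,x,y\}$. Then $C-\{u\}$ is the line $xy$ of $\D$. Any triangle in $C$ determines in the same way a subset of $C$ of the same size, that is, $C$ itself. So $G_C^C$ is $3$-homogeneous. Its point stabilizer has a normal subgroup $\PSL_2(q)$, $\PSL_2(q^2)$ or $\PSU_3(q)$, induced by the stabilizer of the line in the socle of $L$. This contradicts Lemma~\ref{2tr}.

\medskip\f{\bf Case~2.}\ (R3), with $n\to\infty$.

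An edge of $\D$ lies in a unique largest clique, which consists of the $2$-subspaces through a point. So a triangle of $\G$ lies in a unique largest clique $C$, and $G_C^C$ is $3$-homogeneous. Its point stabilizer has socle $\PSL_{n-1}(q)$. By Lemma~\ref{2tr} we have $q=2$ and $G_C^C=\AGL_{n-1}(2)$. So (III) holds, a contradiction.

\medskip\f{\bf Case~3.}\ (R9).

Let $C$ be a maximal clique of $\G$. For each $x\in C$, the set $C-\{x\}$ is a maximal clique of $\D_x$. It is therefore a regular orbit of a group of translations of order $q^2$ or $q^n$, which is normal in the stabilizer of $x$ in $G_C$. So $G_C^C$ is $2$-transitive. By Lemma~\ref{2tr}, it has bounded degree or lies in $\PGaL_2(|C|-1)$. In either case its three-point stabilizers have order $O(\log v)$.

An edge $\{0,x\}$ of $\D$ lies in exactly two maximal cliques, and only the identity of $L$ fixes both pointwise. Hence $|L_{0x}|=O(\log^2v)$, and $\ell\leq2|L_0|=O(k\log^2v)$. But $\ell/k=q(q^{n-1}-1)/(q+1)\geq v^{1/4}/3$, a contradiction.

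\medskip\f{\bf Case~4.}\ (R10), with $q\to\infty$.

Apply Lemma~\ref{clique} to the last term $S$ of the derived series of $L_0$. Here $U$ is the highest weight space, so it is a clique, and $N_S(P)$ induces all nonzero scalars on it. If $S$ is unitary, then $|U|=q^2$ and $|Z(S)|\leq q+1$. Otherwise $|U|=q$ and $|Z(S)|\leq5$. In both cases $|U|-1\leq2|Z(S)|\log_2|U|$ fails for large $q$. \fin

\section{Proof of Theorem~\ref{main}}\label{sec:global}

We keep the conventions of Section~\ref{sec:local}, and refer to the graphs in Theorem~\ref{main} by their numbers. We first deal with diameter $2$.

\begin{lem}\label{diam2}
If $\G$ has diameter $2$, then it is one of the graphs {\rm(2)--(5)}.
\end{lem}

\demo The group $G$ is transitive on the vertices, on the edges and on the non-edges of $\G$. By Li, Yin and Zhou~\cite[Theorem~1.4]{LYZ}, the full automorphism group of such a graph has rank $3$. It is primitive, as $\G$ is not complete multipartite. We apply Lemma~\ref{rank3} to $G$.

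{\em Classes {\rm(R1)} and {\rm(R2)}.} The grid is not locally connected. In $T(n)$, the triangles $\{12,13,14\}$ and $\{12,13,23\}$ are inequivalent. The two complements are the graphs (2).

{\em Classes {\rm(R3)--(R5)}.} If $\Lambda$ is locally connected, then it has both collinear and non-collinear triangles. So $\G$ is the complement of $\Lambda$. In (R3), and for $\PSU_5(q)$, two adjacent vertices of $\G$ span a $4$-space. For ${\rm P\Omega}^+_{10}(q)$ and $E_6(q)$ they lie in a unique symplecton. In each case they have a common neighbour inside this subspace and one outside it, which is impossible.

In a symplectic or unitary space, a hyperbolic line contains a triangle $\lg x\rg,\lg y\rg,\lg z\rg$ of $\G$. Adding to $z$ a nonzero singular vector perpendicular to the line gives a triangle which spans a $3$-space. For an orthogonal space of odd dimension we may assume that $q$ is odd. If $\beta$ is the bilinear form, then the square class of $\beta(x,y)\beta(y,z)\beta(z,x)$ is an invariant of a triangle, and it takes both values. There remain the graphs (3).

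{\em Class {\rm(R6)}.} The orthogonality graphs are the graphs (5). In their complements, the line through two adjacent vertices contains a third vertex adjacent to both. As above, there is also a triangle spanning a $3$-space.

{\em Class {\rm(R7)}.} Let $\beta$ be the symplectic form and $Q$ a vertex. The vertices have the form $Q_x=Q+\beta(x,\cdot)^2$, and the two orbitals are distinguished by the vanishing of
\[Q_x(x+y)=Q(x)+Q(y)+\beta(x,y)+\beta(x,y)^2.\]
Choose distinct neighbours $Q_x,Q_y$ of $Q_0$ with $Q(x)=Q(y)$, once with $\beta(x,y)=0$ and once with $\beta(x,y)=1$. The two triples $\{Q_0,Q_x,Q_y\}$ induce isomorphic connected subgraphs. They are inequivalent, because the vanishing of $\beta(x+z,y+z)$ is a $G$-invariant property of $\{Q_x,Q_y,Q_z\}$.

{\em Class {\rm(R8)}.} As $\G$ has at most $v^2+1$ vertices, an arc stabilizer has order $O(\log v)$. This contradicts the fact that $L$ has rank at most $9$.

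{\em Classes {\rm(R9)} and {\rm(R10)}.} The sets $\F_q^*x$ with $x\in\G(0)$ are blocks for $L$, so $q=2$ by Lemma~\ref{prim}. Then (R10) gives the graphs (4). In $H_2(2,n)$, some triangles lie in a clique of size $2^n$ and others do not. Its complement has triangles $\{0,x,y\}$ for which the rows of $x$ and $y$ span a $2$-space, and others for which they span a $4$-space. So (R9) does not occur. \fin

\begin{lem}\label{diam3}
If {\rm(I)} or {\rm(II)} holds and $\G$ has diameter at least $3$, then $\G$ is one of the graphs {\rm(6)} and {\rm(7)}.
\end{lem}

\demo Let $(u,x,y,z)$ be a geodesic. In $\D_x$, the vertex $y$ has $\mu$ neighbours adjacent to $u$, and $\mu$ further neighbours adjacent to $z$. So $2\mu\leq k$. If (I) held, then $\mu\geq(k-r)k/v\geq(3/5-o(1))k$ by Lemma~\ref{srg}(1). Hence $\ell>2v/5$ and (II) holds. In particular, $\mu\geq v^{1-o(1)}$.

We first show that $\G$ is an antipodal cover of a complete graph. We have $|\G_2(u)|=v\ell/c\leq v^{1+o(1)}$. For $y\in\G_2(u)$, no edge of $\D_y$ joins $\G(y)\cap\G(u)$ to $\G(y)\cap\G_3(u)$. By Lemma~\ref{srg}(3), the second set has at most $v^{o(1)}$ vertices. For $i\geq2$, each vertex of $\G_i(u)$ has more than $\mu$ neighbours in $\G_{i-1}(u)$. Counting edges gives
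\[e:=1+|\G_3(u)|=v^{o(1)},\]
and it follows that $\G_4(u)$ is empty.

The group $G_u$ is transitive on $\G_2(u)$ or has two orbits of equal length on it. So its orbits on $\G(u)\cup\G_2(u)$ have length at least $v/5$. If $z,z'\in\G_3(u)$ are distinct, then $|G_z:G_{zz'}|\leq|G_z:G_{uzz'}|\leq e^2$, and hence $z'\in\G_3(z)$. Thus the sets $\{x\}\cup\G_3(x)$, which we call fibres, partition the vertices.

Some pair of vertices at distance $2$ lies in two fibres joined by an edge, and hence every such pair does. So any two fibres are joined. The edges between them form a matching, of constant size $\eta$ by edge-transitivity. If there are $n$ fibres, then $(n-1)\eta=ev$. The $(e-1)v$ vertices with a neighbour in $\G_3(u)$ make up half or all of $\G_2(u)$. In the first case $ne=e+(2e-1)v$, so $\eta=e^2/(2e-1)$, which is not an integer. Therefore
\[n=v+1,\qquad\eta=e,\qquad(e-1)c=\ell.\]

The group $\overline G$ induced on the fibres is $2$-transitive. We may regard $L$ as a subgroup of index at most $e$ in its point stabilizer, which is therefore primitive. We go through Lemma~\ref{2tr}; compare \cite{GLP} for the distance-transitive case. In (i), the group $L$ would be $2$-transitive. Case (iv) is impossible because $|L|\geq v(v-1)/8$.

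In (iii), $L$ contains $\Omega^\pm_{2d}(2)$ or $\Sp_{2d}(2)$, since these groups have no proper subgroup of index $v^{o(1)}$. So $\D$ is the corresponding polar graph or its complement. Then $\ell\sim v/2$, and $c\geq(1/2-o(1))v$ by Lemma~\ref{srg}(2). Hence $e=2$, and $\G=D(\D)$ is a graph (6).

In (ii) we have $v=q$. Let $Z$ be the kernel of $G$ on the fibres, and let $Y$ be the preimage of $\PSL_2(q)$. As $Z$ is semiregular, $|Z|\leq e$. So $Y/C_Y(Z)$ is a permutation group of degree at most $e$, and has no composition factor $\PSL_2(q)$. It follows that $X=C_Y(Z)'$ is a perfect central extension of $\PSL_2(q)$, normal in $G$. Let $\SL_2(q)$ act on $\G$ through $X$.

The stabilizer of $u$ in $\SL_2(q)$ has index at most $e$ in a Borel subgroup. It therefore has the form $P\rtimes R$, where $|P|=q$ and $R\leq\F_q^*$. The group $P$ is transitive on $\G(u)$. Since $X$ is normal and $\G$ is not bipartite, $X$ is vertex-transitive. Thus $R$ has index $e$, and we may identify the vertices with the sets $Rx$, where $0\neq x\in\F_q^2$. As $\G(u)$ is a $P$-orbit, adjacency is given by $\det(x,y)\in\alpha R$ for some $\alpha\neq0$. Symmetry gives $-1\in R$, and a change of coordinates gives $\alpha=1$. So $\G=M(q,e)$.

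The neighbours of $R(1,0)$ are the vertices $R(z,1)$, and two of them are adjacent if $z-z'\in R$. Since $\overline G\leq\PGaL_2(q)$, the group $L_0$ consists of maps $z\mapsto\rho z^\sigma$ with $\rho\in R$ and $\sigma\in\Aut(\F_q)$. By Lemma~\ref{basic}(1), $\Aut(\F_q)$ is transitive on the non-identity elements of $\F_q^*/R$. This is the condition in (7). \fin

The next two lemmas deal with (III).

\begin{lem}\label{grid}
Let $\D=\K_n\square\K_n$. Then $\G$ is one of the graphs {\rm(8)}, or $n=2^d-1$, $L=\GL_d(2)\wr\Sy_2$ and $G_C^C=\AGL_d(2)$ for each maximal clique $C$.
\end{lem}

\demo Each triangle lies in a unique maximal clique, of size $n+1$. So all maximal cliques are equivalent, and a $3$-homogeneous group is induced on each. Identify $G_u$ with $L$. As $L$ is primitive, the subgroup $L^+$ preserving the set of rows has index $2$ and is transitive.

Let $x\in\D$, and let $C$ and $C'$ consist of $u$ and the row or the column through $x$, respectively. Let $K$ and $K'$ be the pointwise stabilizers of $C$ and $C'$ in $G$. Let $A$ be the subgroup of $L^+$ fixing each row setwise. Then $A$ acts faithfully on $C$, centralizes $K$ and contains $K'$.

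Suppose that $G_C^C\leq\PGaL_2(n)$, where $n=p^f$. By Lemma~\ref{basic}(1), we have $|L_x^+|\geq(n-1)^2/4$. So $K$ and $K'$ have order at least $(n-1)/(4f)$, and $A\neq1$. The centralizer of $K$ in $G_C$ is thus a normal subgroup acting nontrivially on $C$. Hence it contains an element $\tau$ interchanging $u$ and $x$. This element fixes $C'$ setwise.

Regard $C'$ as a projective line with $u=\infty$ and $x=0$. Then $\tau$ acts on it as $z\mapsto\gamma/z^\sigma$ for some field automorphism $\sigma$. Since $K$ is faithful on $C'$, it induces at least $(n-1)/(4f^2)$ maps $z\mapsto\alpha z$. Such a map commutes with $\tau$ only if $\alpha^\sigma=\alpha^{-1}$. This equation has at most $\sqrt n+1$ solutions, a contradiction.

So $G_C^C$ is as in Lemma~\ref{2tr}(i). Its point stabilizer has index at most $n$ in the group $H$ induced by $L^+$ on the columns. Hence $H$ is $\A_n$, $\Sy_n$ or $\GL_d(2)$, with the same socle $N$ as this point stabilizer. If $A=1$, then $L^+\cong H$, and the stabilizer of a row is a transitive subgroup of index $n$ in $H$. There is no such subgroup. So $A\geq N$, and $L^+\geq N\times N$. If $N=\GL_d(2)$, we are done. Let $N=\A_n$.

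Take $w\in\G(x)\cap\G_2(u)$, and let $y,y'$ be the two common neighbours of $u$ and $w$ in $\D_x$. Choose coordinates in $\D$ with $x=(1,1)$, $y=(1,2)$ and $y'=(2,1)$. The group $G_{uxyy'}$ fixes $w$, since $u$ and $w$ are the only common neighbours of $y$ and $y'$ in $\D_x$. So it fixes pointwise the cycle through $x$ in the $2$-regular graph on $\G(u)\cap\G(w)$. It contains $\A_{n-2}\times\A_{n-2}$, which fixes only four vertices of $\D$. Hence this cycle is a quadrangle.

Thus the common neighbours of any two vertices at distance $2$ induce a disjoint union of quadrangles. By a theorem of Blokhuis and Brouwer (\cite{BB}, \cite[Theorem~9.1.3]{BCN}), $\G$ is $J(2n,n)$, or the quotient in which each $n$-set $Y$ is identified with the complement of $Y^\sigma$, for some $\sigma\in\Sy_{2n}$ with $\sigma^2=1$. The clique complex of $J(2n,n)$ is simply connected. So in the second case $\A_n\times\A_n$ lifts to a subgroup of a vertex stabilizer which centralizes the covering involution. This forces $\sigma=1$. \fin

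\begin{lem}\label{forms}
If $\D$ is a grid and $L=\GL_d(2)\wr\Sy_2$, then $\G\cong H_2(d,d)$. If $\D=J_2(n,2)$ and $L=\GL_n(2)$, then $\G\cong{\rm Alt}(n,2)$.
\end{lem}

\demo We treat the two cases together. In the first, put $W=\F_2^d$, $V=W\otimes W$, $s*t=s\otimes t$ and $L^+=\GL(W)\times\GL(W)$. In the second, put $W=\F_2^n$, $V=\bigwedge^2W$, $s*t=s\wedge t$ and $L^+=L$. Identify $G_u$ with $L$, the vertex $u$ with $0\in V$, and the vertices of $\D$ with the nonzero products $s*t$. The subspaces $s*W$ and $W*t$, for $s,t\neq0$, are the largest cliques through $u$. The stabilizer of each induces its full affine group on it, by Lemma~\ref{grid} and Case~2 in the proof of Proposition~\ref{local}.

Let $x\in\D$ and put $E_x=L_x^+$. In the first case, let $\widehat E_x$ be the subgroup of $G_{\{u,x\}}$ fixing both largest cliques on this edge. Then $E_x$ is the direct product of their pointwise stabilizers. Each factor is normal in $\widehat E_x$ and isomorphic to $\AGL_{d-1}(2)$, which is a complete group for $d\geq5$.

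In the second case, let $\widehat E_x=G_{\{u,x\}}$. Here
\[E_x=(\F_2^2\otimes\F_2^{n-2})\rtimes(\GL_2(2)\times\GL_{n-2}(2)),\]
and this group is also complete. Indeed, its centre is trivial. All complements to $O_2(E_x)$ are conjugate, since the normal subgroup of order $3$ in the Levi factor has no nonzero fixed vector. Finally, the Levi factor is self-normalizing in $\GL_{2n-4}(2)$.

In both cases $|\widehat E_x:E_x|=2$. It follows that
\[\widehat E_x=E_x\times\lg\tau_x\rg\]
for a unique involution $\tau_x$. It interchanges $u$ and $x$, and $\tau_x^g=\tau_{x^g}$ for all $g\in G_u$. Put $\tau_0=1$.

Let $C$ be a largest clique through $u$ and $x$. Then $\tau_x$ fixes $C$; in the second case this is because $E_x$ induces $\Sy_3$ on the three such cliques. On $C$, the element $\tau_x$ centralizes the stabilizer of $u$ and $x$ in the affine group. So it acts on $C$ as translation by $x$.

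Let $y\in C-\{u,x\}$. Then $g=\tau_x\tau_y\tau_{x+y}$ fixes $C$ pointwise and centralizes $E_x\cap E_y$. In the first case, $E_x\cap E_y$ contains the pointwise stabilizer of $C$, whose centre is trivial. In the second case, $g$ is the identity or a transvection of $W$, while $E_x\cap E_y$ fixes no hyperplane of $W$. So $g=1$ in both cases.

Thus $\tau_{s*t}$ is multiplicative in each of $s$ and $t$. Expanding $\tau_{(s+s')*(t+t')}$ in two ways gives
\[\tau_{s*t}\,\tau_{s*t'}\,\tau_{s'*t}\,\tau_{s'*t'}=\tau_{s*t}\,\tau_{s'*t}\,\tau_{s*t'}\,\tau_{s'*t'}.\]
Hence all the $\tau_x$ commute. The group $N$ which they generate is a nonzero quotient of the irreducible $L^+$-module $V$, so $N\cong V$. As $G=\lg G_u,\tau_x\rg$, the subgroup $N$ is normal and vertex-transitive. Being abelian, it is regular. Therefore $\G$ is the Cayley graph of $V$ with respect to the nonzero products $s*t$, as required. \fin

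\f{\bf Proof of Theorem~\ref{main}.}\ Clearly (b) implies (a). The implication from (c) to (b) is Lemma~\ref{ex} below. Suppose that infinitely many graphs satisfy (a) but not (c). By Proposition~\ref{finite}, they contain a sequence with $v\to\infty$. We apply Proposition~\ref{local} to it.

If (I) or (II) holds, then $\G$ is one of the graphs (2)--(7), by Lemmas~\ref{diam2} and~\ref{diam3}. If $\D$ is a grid or $J_2(n,2)$, then $\G$ is one of the graphs (8) and (10), by Lemmas~\ref{grid} and~\ref{forms}. Finally, by \cite[Theorem~1.1]{BDFP}, a connected locally triangular graph with local group of rank $3$ is a graph (9), or one of two graphs obtained from the Golay codes. In every case some member of the sequence satisfies (c), a contradiction. \fin

\section{Examples of locally connected $3$-CH graphs}\label{sec:ex}

It remains to check the graphs in our list.

\begin{lem}\label{ex}
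All but finitely many of the graphs in Theorem~\ref{main}(c) are connected, locally connected, $3$-CH and distance-transitive. Those in {\rm(1)--(7)} have diameter at most $3$.
\end{lem}

\demo The graphs (1) are homogeneous. The other graphs are vertex-transitive; for (6) this holds because the corresponding two-graphs are $2$-transitive \cite{Ta}. A vertex-transitive graph is $3$-CH if a vertex stabilizer is transitive on the vertices, the arcs and the ordered non-edges of the local graph. Table~\ref{tab} gives the local graph and a group with this property.

\begin{table}[ht]
\caption{The local graphs of the examples}\label{tab}
\small
\begin{tabular}{lll}
\hline
$\G$ & local graph & rank $3$ subgroup of $L$\\
\hline
(2) & complement of $\K_{n-1}\square\K_{n-1}$ & $\Sy_{n-1}\wr\Sy_2$\\
 & complement of $T(n-2)$ & $\Sy_{n-2}$\\
(3) & complement of $\VO^\pm_{2d-2}(q)$ & affine similarities\\
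(4) & polar graph of type $\Or^\pm_{2d}(2)$ & $\Or^\pm_{2d}(2)$\\
 & non-orthogonality on nonsingular points & $\Or^\pm_{2d}(2)$\\
(5) & polar graph of type $\Sp_{2d-2}(2)$ & $\Sp_{2d-2}(2)$\\
 & graph of the same kind on $x^\perp$ & isometries of $x^\perp$\\
(6) & $\Lambda$ & $\Sp_{2d}(2)$ or $\Or^\pm_{2d}(2)$\\
(7) & Cayley graph of $\F_q$ with respect to $R$ & $\F_q\rtimes(R\rtimes\Aut(\F_q))$\\
(8) & $\K_n\square\K_n$ & $\Sy_n\wr\Sy_2$\\
(9) & $T(n)$ & $\Sy_n$\\
(10) & $\K_{2^d-1}\square\K_{2^d-1}$ & $\GL_d(2)\wr\Sy_2$\\
 & $J_2(n,2)$ & $\GL_n(2)$\\
\hline
\end{tabular}
\end{table}

For (3), take a hyperbolic pair $x,y$ and put $W=\lg x,y\rg^\perp$. The neighbours of $\lg x\rg$ are the points $\lg y+w-Q(w)x\rg$ with $w\in W$, and two of them are adjacent if $Q(w-w')\neq0$. The stabilizer of $\lg x\rg$ induces all translations and similarities of $W$. As $\dim W$ is even, the similarities are transitive on the nonsingular vectors.

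For (7), the stabilizer of $R(1,0)$ acts on the neighbours $R(z,1)$ by all maps $z\mapsto\rho z^\sigma+\gamma$ with $\rho\in R$. The condition on $e$ says that this group has rank $3$. It also gives $e-1\leq\log_2q$, so $R$ spans $\F_q$ for large $q$, and the local graph is connected. In (8) and in $H_2(d,d)$, the rows and columns of the grid are interchanged using complementation and transposition, respectively. The other entries follow from the definitions and Witt's theorem.

The graphs (1)--(5) have diameter at most $2$, so they are distance-transitive. The graphs (6) and (7) are antipodal covers of complete graphs. In them, each vertex of $\G_2(u)$ has a unique neighbour in $\G_3(u)$, so transitivity on $\G_2(u)$ gives transitivity on $\G_3(u)$. For the distance-transitivity of (8)--(10), see \cite[Chapter~9]{BCN}. \fin

\f{\bf Proof of Corollary~\ref{cor}.}\ By \cite[Lemma~2.2]{Z22}, a disconnected local graph of a connected $3$-CSH graph of girth $3$ is $j\K_n$ with $j,n\geq2$. So (1) follows from Theorem~\ref{main}. Part (2) follows from Theorem~\ref{main} and Lemma~\ref{ex}. \fin

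\begin{thebibliography}{99}
\small

\bibitem{BDFP} J. Bamberg, A. Devillers, J.B. Fawcett, C.E. Praeger, Locally triangular graphs and rectagraphs with symmetry, J. Combin. Theory Ser. A 133 (2015) 1--28.

\bibitem{Ba} E. Bannai, Maximal subgroups of low rank of finite symmetric and alternating groups, J. Fac. Sci. Univ. Tokyo 18 (1972) 475--486.

\bibitem{BB} A. Blokhuis, A.E. Brouwer, Locally $4$-by-$4$ grid graphs, J. Graph Theory 13 (1989) 229--244.

\bibitem{BCN} A.E. Brouwer, A.M. Cohen, A. Neumaier, Distance-Regular Graphs, Springer, 1989.

\bibitem{BvM} A.E. Brouwer, H. Van Maldeghem, Strongly Regular Graphs, Cambridge University Press, 2022.

\bibitem{BH} F. Buekenhout, X. Hubaut, Locally polar spaces and related rank $3$ groups, J. Algebra 45 (1977) 391--434.

\bibitem{Ca} P.J. Cameron, Permutation Groups, Cambridge University Press, 1999.

\bibitem{CM} P.J. Cameron, H.D. Macpherson, Rank three permutation groups with rank three subconstituents, J. Combin. Theory Ser. B 39 (1985) 1--16.

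\bibitem{Ch} K. Chen, Diameter bounds and finiteness of graphs from local intersection data, arXiv:2610.36620.

\bibitem{CHLZ} K. Chen, C. Hu, S. Liu, H. Zhang, Ricci curvature, diameter and eigenvalues of amply regular graphs, arXiv:2410.21055.

\bibitem{DFPZ} A. Devillers, J.B. Fawcett, C.E. Praeger, J.-X. Zhou, On $k$-connected-homogeneous graphs, J. Combin. Theory Ser. A 173 (2020) 105234.

\bibitem{Ga} A. Gardiner, Homogeneity conditions in graphs, J. Combin. Theory Ser. B 24 (1978) 301--310.

\bibitem{GLP} C.D. Godsil, R.A. Liebler, C.E. Praeger, Antipodal distance transitive covers of complete graphs, European J. Combin. 19 (1998) 455--478.

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., 1998.

\bibitem{HS} J.I. Hall, E.E. Shult, Locally cotriangular graphs, Geom. Dedicata 18 (1985) 113--159.

\bibitem{Ka} W.M. Kantor, $k$-homogeneous groups, Math. Z. 124 (1972) 261--265.

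\bibitem{KL} W.M. Kantor, R.A. Liebler, The rank $3$ permutation representations of the finite classical groups, Trans. Amer. Math. Soc. 271 (1982) 1--71.

\bibitem{LYZ} C.H. Li, F.-G. Yin, J.-X. Zhou, The finite $k$-set homogeneous graphs, arXiv:2602.19882.

\bibitem{LZ} C.H. Li, J.-X. Zhou, Finite $3$-connected homogeneous graphs, arXiv:1810.01535.

\bibitem{Li} M.W. Liebeck, The affine permutation groups of rank three, Proc. London Math. Soc. 54 (1987) 477--516.

\bibitem{LMT} M.W. Liebeck, H.D. Macpherson, K. Tent, Primitive permutation groups of bounded orbital diameter, Proc. London Math. Soc. 100 (2010) 216--248.

\bibitem{LS} M.W. Liebeck, J. Saxl, The finite primitive permutation groups of rank three, Bull. London Math. Soc. 18 (1986) 165--172.

\bibitem{LMP} S. Liu, F. M\"unch, N. Peyerimhoff, Bakry--\'Emery curvature and diameter bounds on graphs, Calc. Var. Partial Differential Equations 57 (2018), Article 67.

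\bibitem{MPS} A. Munemasa, D.V. Pasechnik, S.V. Shpectorov, A local characterization of the graphs of alternating forms and the graphs of quadratic forms over GF(2), in: Finite Geometry and Combinatorics, London Math. Soc. Lecture Note Ser. 191, 1993, 303--317.

\bibitem{Ne} A. Neumaier, Strongly regular graphs with smallest eigenvalue $-m$, Arch. Math. 33 (1979) 392--400.

\bibitem{Se} G.M. Seitz, Small rank permutation representations of finite Chevalley groups, J. Algebra 28 (1974) 508--517.

\bibitem{Ta} D.E. Taylor, Two-graphs and doubly transitive groups, J. Combin. Theory Ser. A 61 (1992) 113--122.

\bibitem{We} G.M. Weetman, Diameter bounds for graph extensions, J. London Math. Soc. 50 (1994) 209--221.

\bibitem{Z21} J.-X. Zhou, Finite $3$-set-homogeneous graphs, European J. Combin. 93 (2021) 103275.

\bibitem{Z22} J.-X. Zhou, Finite $3$-connected-set-homogeneous locally $2\K_n$ graphs and $s$-arc-transitive graphs, arXiv:2211.05888.

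\end{thebibliography}

\end{document}
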